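# When Is the Big Bang of String Cosmology Unavoidable?

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** We study the graviton-dilaton action in $d+1$ dimensions with Brans-Dicke parameter $\omega<0$, assuming no symmetry and no bound on the dilaton $\chi$. If matter obeys the weak energy condition and a compact Cauchy surface is expanding in a dilaton-corrected sense, we bound the $\chi$-weighted volume of its past by the initial data. Such a bound exists precisely for $\omega>-(d+1)/d$, which includes the string value. It implies that almost every world line of dust, or of a fluid with $-\rho<p<0$, has finite age or meets unbounded density. For strings in four dimensions this holds for every fluid with $-\rho<p\le\rho$. In particular, negative pressure does not give the singularity free cyclic universe proposed by Kalyana Rama. For $\omega<-(d+1)/d$ we show that an open set of vacuum solutions, with no symmetry imposed, is past geodesically complete with curvature tending to zero.

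**1.** Hawking's theorem shows that the big bang of general relativity is not an artefact of symmetry. In string theory matter couples to a metric that differs from the Einstein metric by a power of the dilaton. When the coupling becomes strong, this factor can stretch a finite Einstein time into an infinite one. One may therefore ask whether matter ever encounters the singularity.

Kalyana Rama [1] studied this question for a flat isotropic universe in four dimensions. He argued that the singularity is avoided if $\omega\le-4/3$, as for 0-branes, or if matter with $p\le-\rho/\sqrt3$ is present at the string value $\omega=-1$. In the second case the evolution was claimed to cycle for ever. The value $-4/3$ appears already in the work of Nariai [2]. Regular homogeneous solutions below it are found in [3, 5], and single fluid solutions are classified in [4]. Homogeneous obstructions at $\omega=-1$ are known from the graceful exit problem [6]. Kaloper and Olive [7] stressed that the Einstein metric stays singular in the regular examples.

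Without symmetry, the closest results use the Bakry-Émery tensor [8–12]. They give incompleteness in the matter frame for $\omega>-1$. For $-4/3\le\omega\le-1$ they require that $\chi$ stay away from zero, or that an integral such as $\int\chi^{2/3}ds$ diverge along geodesics. These hypotheses exclude the runaway to strong coupling on which [1] relies. Woolgar [9] left open whether non-split, non-singular solutions exist for $-4/3<\omega<-1$.

Here we remove both the symmetry and the condition on the dilaton. Let $S$ be a compact Cauchy surface with mean curvature $\theta$, on which $\theta-\omega\dot\chi/\chi>0$. For $\omega_*\equiv-(d+1)/d<\omega<0$ we prove, from the weak energy condition alone, that

$$
\int_{I^-(S)}\chi\,dV\;\le\;\frac{d+(d-1)\omega}{d+1+d\omega}\int_S\frac{\chi\,dA}{\theta-\omega\dot\chi/\chi}\,. \tag{1}
$$

A conserved charge cannot persist for ever at bounded density in a region of finite volume, and this forces a singularity. For $\omega<\omega_*$ we prove that the first mechanism of [1] works in vacuum and survives small inhomogeneous perturbations.

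Inequality (1) is of Heintze-Karcher type, and the use of geodesics of an auxiliary conformal metric for such inequalities follows Brendle [13]. Lorentzian volume bounds, and their reading as singularities, are developed in [14, 15]. The new ingredients are the particular conformal metric, the resulting threshold, and the application to conserved currents. Below the threshold we rely on the stability estimates of Fournodavlos, Rodnianski and Speck [16].

We set up the equations in section **2** and derive the singularity results in section **3**. Section **4** treats $\omega\le\omega_*$ and the $p$-branes, and section **5** gives an extension and the limitations.

**2.** Let $d\ge3$, take the signature $(-,+,\dots,+)$, and consider

$$
I=\frac12\int d^{d+1}x\sqrt{-g}\left(\chi R-\frac{\omega}{\chi}(\nabla\chi)^2\right)+I_m\,,\qquad -\frac{d}{d-1}<\omega<0\,. \tag{2}
$$

Matter couples only to $g_{\mu\nu}$. All fields are smooth and $\chi>0$. Put

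$$
f=\ln\chi\,,\qquad \kappa=-(1+\omega)\,,\qquad \Omega=d+(d-1)\omega>0\,,
$$

so that $\Omega=2\omega+3$ in four dimensions. We shall use the identities

$$
\Omega=1-(d-1)\kappa\,,\qquad \Omega+d\kappa=|\omega|\,. \tag{3}
$$

The dilaton equation is

$$
R+2\omega\,\frac{\Box\chi}{\chi}-\omega(\nabla f)^2=0\,. \tag{4}
$$

Substituting it in the metric equation, and then taking the trace, gives

$$
R_{\mu\nu}=\nabla_\mu\nabla_\nu f-\kappa f_\mu f_\nu+\kappa\big(\Box f+(\nabla f)^2\big)g_{\mu\nu}+\frac{T_{\mu\nu}}{\chi}\,,\qquad \Omega\,\Box\chi=T\,, \tag{5}
$$

where $f_\mu=\partial_\mu f$.

Now introduce $\tilde g_{\mu\nu}=\chi^{2\kappa}g_{\mu\nu}$. The conformal transformation rules are

$$
\begin{aligned}
\tilde R_{\mu\nu}&=R_{\mu\nu}-(d-1)\kappa\,(\nabla_\mu\nabla_\nu f-\kappa f_\mu f_\nu)-\kappa\big(\Box f+(d-1)\kappa(\nabla f)^2\big)g_{\mu\nu}\,,\\
\tilde\nabla_\mu\tilde\nabla_\nu f&=\nabla_\mu\nabla_\nu f-2\kappa f_\mu f_\nu+\kappa(\nabla f)^2g_{\mu\nu}\,.
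\end{aligned}
$$

With (3) and (5) they yield

$$
\tilde R_{\mu\nu}=\Omega\left(\tilde\nabla_\mu\tilde\nabla_\nu f+\kappa f_\mu f_\nu\right)+\frac{T_{\mu\nu}}{\chi}\,. \tag{6}
$$

The term $\Box f$, which carries the trace of the stress tensor, has cancelled. This is why the weak energy condition will suffice. The metric $\tilde g$ is only a tool, and all conclusions refer to $g$.

**3.** In **3 a** to **3 c** we make the following assumptions.

(H) The spacetime has a compact spacelike Cauchy surface $S$. The total stress tensor obeys $T_{\mu\nu}v^\mu v^\nu\ge0$ for timelike $v$. On $S$,

$$
\xi\equiv\theta-\omega\dot f>0\,. \tag{7}
$$

Here the mean curvature $\theta$ and the dot refer to the future unit normal $n$. Since $\omega<0$, the initial conditions of [1], a growing scale factor and a growing dilaton, imply (7). We write

$$
V_\alpha=\int_{I^-(S)}\chi^\alpha\,dV\,.
$$

**3 a.** Follow the past-directed unit $\tilde g$-geodesic normal to $S$ at a point $y$. Let $\tau$ be its parameter, and let primes denote $\tau$-derivatives. Let $\tau_*(y)\le\infty$ be its first focal point, or the end of its domain if it has none. For $\tau<\tau_*$ write $d\tilde V=J\,d\tau\,d\tilde A$, with $J(0)=1$, and set $\vartheta=J'/J$.

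Raychaudhuri's equation, (6) and the energy condition give

$$
\vartheta'\le-\frac{\vartheta^2}{d}-\Omega f''-\Omega\kappa f'^2\,.
$$

In terms of $Y=-\vartheta-\Omega f'$ this reads, by (3),

$$
Y'\ge\frac1d\left(Y^2+2\Omega\,Yf'+\Omega|\omega|f'^2\right). \tag{8}
$$

On $S$ we have $\vartheta=-\chi^{-\kappa}(\theta+d\kappa\dot f)$ and $f'=-\chi^{-\kappa}\dot f$. Hence $Y(0)=\chi^{-\kappa}\xi>0$. By (8), $Ye^{-2\Omega f/d}$ is non-decreasing, so $Y>0$ for all $\tau<\tau_*$.

Next write $\chi^\alpha dV=F\,d\tau\,d\tilde A$, where $F=\chi^{\alpha-(d+1)\kappa}J$. Then

$$
\frac{F'}{F}=-Y+(\alpha-1-2\kappa)f'\,.
$$

Put $x=f'/Y$ and $\alpha_0=1+2\kappa+2\Omega/d=1+2|\omega|/d$. Using (8),

$$
\left(\frac FY\right)'\le-F\left[\frac{d+1}{d}-(\alpha-\alpha_0)\,x+\frac{\Omega|\omega|}{d}\,x^2\right]\le-\delta_\alpha F\,, \tag{9}
$$

where $\delta_\alpha$ is the minimum of the bracket over all real $x$:

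$$
\delta_\alpha=\frac{d+1}{d}-\frac{d\,(\alpha-\alpha_0)^2}{4\Omega|\omega|}\,.
$$

The minimisation is what eliminates all dependence on the history of the dilaton. We have $\delta_\alpha>0$ exactly when

$$
\alpha_-<\alpha<\alpha_+\,,\qquad \alpha_\pm=1+\frac2d\left(|\omega|\pm\sqrt{(d+1)\Omega|\omega|}\right). \tag{10}
$$

For such $\alpha$, integrating (9) and using $F/Y>0$ gives

$$
\int_0^{\tau_*}F\,d\tau\le\frac{F(0)}{\delta_\alpha Y(0)}\,.
$$

Also $d\tilde A=\chi^{d\kappa}dA$, so that $F(0)\,d\tilde A/Y(0)=\chi^\alpha dA/\xi$.

The surface $S$ is a Cauchy surface for $\tilde g$ too. Every point of $I^-(S)$ is therefore joined to $S$ by a longest $\tilde g$-geodesic, which is normal to $S$ and has no focal point before its end [17]. Thus the normal exponential map sends $\{0<\tau\le\tau_*\}$ onto $I^-(S)$. The points with $\tau=\tau_*$ have measure zero, and multiple covering only overcounts the volume. Hence

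$$
V_\alpha\le C_\alpha\equiv\frac1{\delta_\alpha}\int_S\frac{\chi^\alpha}{\xi}\,dA<\infty\,. \tag{11}
$$

For $\alpha=1$,

$$
\delta_1=\frac{d+1}{d}-\frac{|\omega|}{d\,\Omega}=\frac{d+1+d\omega}{\Omega}\,. \tag{12}
$$

This is positive precisely for $\omega>\omega_*$, and (11) then becomes (1).

**3 b.** Suppose the matter includes a separately conserved perfect fluid with velocity $u$, density $\rho>0$ and pressure $p=\gamma\rho$, where $-1<\gamma\le1$. It need not dominate, and it may have vorticity. With $\beta=1/(1+\gamma)$, its energy equation is

$$
\nabla_\mu(\rho^\beta u^\mu)=0\,.
$$

Each flow line crosses $S$ exactly once, say at $y$. Let $s$ be its proper time measured into the past, and let $s_*(y)\le\infty$ be its age. The flow preserves $\rho^\beta dV$, so

$$
\rho^\beta dV=ds\,d\mathcal N\,,
$$

where $d\mathcal N=-\rho^\beta g(u,n)\,dA$ is the particle number on $S$. For $\alpha$ in the range (10), it follows that

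$$
\int_Sd\mathcal N\int_0^{s_*}\left(\frac\chi\rho\right)^{\alpha}\rho^{\alpha-\beta}\,ds=V_\alpha\le C_\alpha\,. \tag{13}
$$

Assume $\beta>\alpha_-$, and choose $\alpha\le\beta$ in the range (10). Consider the flow lines that extend for a proper time $L$ into the past with $\rho/\chi\le M$ and $\rho\le M$ throughout. On them the integrand of (13) is at least $M^{-\beta}$. Their particle number therefore obeys

$$
\mathcal N(L,M)\le\frac{M^\beta C_\alpha}{L}\,. \tag{14}
$$

Let $L\to\infty$, and then take the union over integers $M$. The flow lines of infinite age on which $\rho/\chi$ and $\rho$ stay bounded form a set of measure zero. If also $\beta<\alpha_+$, we may take $\alpha=\beta$, and the condition on $\rho$ is not needed.

The quantities $\rho/\chi$ and $\rho$ are scalars. In an isotropic universe, boundedness of $\rho/\chi$ and of the inverse scale factor, equivalently of $\rho$, is part of the regularity criterion of [1].

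The hypothesis $\beta>\alpha_-$ holds in the following cases.

* In any dimension, if $\omega>\omega_*$ and $\gamma\le0$. Here $\alpha_-<1\le\beta$.
* For $d=3$, if $1\le\Omega\le4/3$, with any $\gamma$. Indeed $\delta_{1/2}>0$ is equivalent to $\Omega^2-\frac{11}{3}\Omega+\frac94<0$, which holds on this interval. For strings, $(\alpha_-,\alpha_+)=(\frac13,3)$.
* For $d=3$ and every $\omega$ in (2), if $\gamma\le-\frac12$. Here $\alpha_-<\alpha_0<2\le\beta$.

The last case contains all fluids with $-1<\gamma\le-1/\sqrt3$. Such matter thus forces a singularity, in the above sense, even when $\omega\le-4/3$.

**3 c.** The dilaton supplies a current of its own, so no fluid is needed. Let $\omega>\omega_*$ and put

$$
Q=\int_S\dot\chi\,dA\,.
$$

Assume that $Q\ne0$ and that $QT\ge0$ in $I^-(S)$. The sign condition is automatic in vacuum and for radiation. When $Q>0$ it holds for any mixture of fluids with $\gamma\ge1/d$.

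Suppose that every past-directed $g$-geodesic normal to $S$ extends to proper time $L$. Let $\ell$ be the greatest $g$-proper time from a point of $J^-(S)$ to $S$. This function is smooth near $S$ and locally Lipschitz [18]. Off a null set its gradient is, up to sign, the unit tangent of the maximising normal geodesic [15].

The set $\{\ell\le L\}$ lies in the image of $S\times[0,L]$ under the normal exponential map, and is therefore compact. We may thus apply the divergence theorem to $\zeta\nabla\chi$, with $\zeta=\max(1-\ell/L,0)$. By (5),

$$
Q+\frac1\Omega\int_{I^-(S)}\zeta\,T\,dV=-\int_{I^-(S)}\chi\,\nabla\zeta\cdot\nabla f\,dV\,.
$$

The left side has modulus at least $|Q|$. The right side has modulus at most $L^{-1}V_1\sup|df/ds|$, where the supremum is over the normal geodesics up to proper time $L$. Hence

$$
\sup_{s\le L}\left|\frac1\chi\frac{d\chi}{ds}\right|\ge\frac{|Q|}{C_1}\,L\,. \tag{15}
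$$

**3 d.** In the homogeneous setting of [1], the age itself can be bounded. Let $g=-dt^2+h_t$ and $\chi=\chi(t)$, with homogeneous slices of scalar curvature $R^{(d)}\ge0$ and shear $\sigma$, where $\sigma^2=\sigma_{ij}\sigma^{ij}$. Then

$$
R=2\dot\theta+\frac{d+1}{d}\theta^2+\sigma^2+R^{(d)}\,,\qquad \frac{\Box\chi}{\chi}=-(\ddot f+\dot f^2+\theta\dot f)\,.
$$

Insert these in (4), put $\theta=\xi+\omega\dot f$, and complete the square. The result is

$$
2\dot\xi=-\delta_1\xi^2-\frac{\Omega|\omega|}{d}\left(\dot f-\frac\xi\Omega\right)^2-\sigma^2-R^{(d)}\,. \tag{16}
$$

The matter does not appear, so no energy condition is needed. For $\omega=-1$, (16) is the familiar equation for the shifted dilaton [6].

Let $\omega>\omega_*$ and $\xi(0)>0$. Then $\xi$ stays positive in the past, and $d(1/\xi)/dt\ge\delta_1/2$. The age at $t=0$ therefore obeys

$$
t_{\rm age}\le\frac{2}{\delta_1\,\xi(0)}\,. \tag{17}
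$$

For a flat isotropic universe containing finitely many perfect fluids, $\rho/\chi$ or $\dot\chi/\chi$ is unbounded at this finite endpoint, with $\rho$ the total density. Otherwise the Friedmann equation would bound $\dot A$, where $e^A$ is the scale factor. Then $A$ and $f$ would be bounded, and the solution could be continued.

For strings in four dimensions, (17) says that $t_{\rm age}\le2/(3\dot A+\dot\chi/\chi)$. This contradicts the second mechanism of [1]. There each phase of a cycle is checked to be regular, but the durations of the phases are not summed. If there are infinitely many cycles, they accumulate in finite time.

The bound (17) is attained by the flat dust solution

$$
\chi\propto t^m\,,\qquad e^A\propto t^{(1+\omega)m}\,,\qquad m=\frac{2}{d+1+d\omega}\,,
$$

for which $\xi=2/(\delta_1t)$ and $\chi e^{dA}\propto t^2$. On a torus this solution also has $V_1=\frac23C_1$. The constant in (1) is therefore optimal to within a factor $3/2$ for every $\omega_*<\omega<0$.

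We collect the conclusions.

**Result 1 (volume).** Under (H), inequality (11) holds for every $\alpha$ in the range (10). In particular, (1) holds for $\omega>\omega_*$.

**Result 2 (fluids).** Under (H), let a fluid as in **3 b** have $1/(1+\gamma)>\alpha_-$. Then almost every flow line has finite past proper time, or carries unbounded $\rho/\chi$ or $\rho$. If also $1/(1+\gamma)<\alpha_+$, the last alternative can be omitted.

**Result 3 (dilaton charge).** Under (H), let $\omega>\omega_*$, $Q\ne0$ and $QT\ge0$. Then some geodesic normal to $S$ is past incomplete, or $\dot\chi/\chi$ is unbounded on the family of these geodesics, growing at least as fast as (15).

**Result 4 (age).** For $\omega>\omega_*$, a homogeneous universe as in **3 d** with $\xi(0)>0$ obeys the sharp bound (17), whatever its matter content.

**4.** We now show that $\omega_*$ is a true threshold. Take the vacuum theory and set

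$$
\psi=\sqrt{\frac{\Omega}{d-1}}\,f\,,\qquad \eta=\frac{1}{\sqrt{(d-1)\Omega}}\,,\qquad g=e^{-2\eta\psi}\bar g\,.
$$

The equations become $\bar R_{\mu\nu}=\psi_\mu\psi_\nu$ and $\bar\Box\psi=0$. On the torus $T^d$ they have the Kasner solutions

$$
\bar g=-dt^2+\sum_It^{2q_I}(dx^I)^2\,,\qquad \psi=B\ln t\,,\qquad \sum_Iq_I=1\,,\qquad \sum_Iq_I^2=1-B^2\,. \tag{18}
$$

Fix one that satisfies

$$
\max_{I<J,\;K}\,(q_I+q_J-q_K)<1\,,\qquad \eta B>1\,. \tag{19}
$$

The isotropic solution with $B>0$ has $\eta^2B^2=1/(d\Omega)$. Since $d\Omega-1=(d-1)(d+1+d\omega)$, it satisfies (19) exactly when $\omega<\omega_*$.

We need the following part of Theorem 6.1 of [16], which uses only the first condition in (19). Take data at $t=1$ that solve the constraints, have the same $\bar g$-mean curvature as (18), and are $\varepsilon$-close to (18) in a sufficiently high Sobolev norm. For small $\varepsilon$, their past development is

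$$
\bar g=-\bar N^2dt^2+\bar h_t\quad\text{on}\quad(0,1]\times T^d\,.
$$

It carries an orthonormal frame $e_0=\bar N^{-1}\partial_t$, $e_I=e_I^i\partial_i$, in which

$$
\|\bar N-1\|+\|t\bar K_{IJ}-q_I\delta_{IJ}\|+\|t\,e_0\psi-B\|+t\|e_I\psi\|+t\|\Gamma\|\le C\varepsilon\,,\qquad t\|e_I^i\|\le C\,. \tag{20}
$$

The norm is that of $W^{1,\infty}(T^d)$. The second fundamental form $\bar K$ is taken positive for expansion, and $\Gamma$ denotes the spatial connection coefficients. The estimates in [16] are stronger than (20), but we shall not need more.

Integrating the bound on $e_0\psi$ gives, for small $\varepsilon$,

$$
e^{\eta\psi}\le Ct^b\quad\text{with}\quad b>1\,. \tag{21}
$$

In the metric $g$ the same slices have normal $n=e^{\eta\psi}e_0$ and lapse $N=e^{-\eta\psi}\bar N$. Their second fundamental form and acceleration have the orthonormal components

$$
K_{IJ}=e^{\eta\psi}\left(\bar K_{IJ}-\eta\,(e_0\psi)\,\delta_{IJ}\right),\qquad a_I=e^{\eta\psi}\,e_I(\ln\bar N-\eta\psi)\,.
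$$

Put $H=(\eta B-1)e^{\eta\psi}/t>0$. Since every $q_I<1$, (20) shows for small $\varepsilon$ that all eigenvalues of $K$ are at most $-H$, and that $|a|\le H/2$. Towards the past, then, space expands in every direction.

Consider a past-directed causal $g$-geodesic with affine parameter $\lambda$. Write its tangent as $-En+P$, with $P$ spatial. Then $|P|=E$ in the null case, and $|P|^2=E^2-1$ in the unit timelike case. The geodesic equation gives

$$
\frac{dE}{d\lambda}=K(P,P)-E\,g(a,P)\le-H|P|\left(|P|-\frac E2\right).
$$

The right side is non-positive whenever $E\ge2$. Hence $E\le E_*=\max(E(0),2)$, and by (21),

$$
\left|\frac{dt}{d\lambda}\right|=\frac EN\le CE_*\,t^b\,.
$$

An inextendible geodesic must approach $t=0$. As $b>1$, this takes infinite affine parameter.

It remains to bound the curvature. By (20), the frame components of $d\psi$ are $O(t^{-1})$. The Gauss and Codazzi equations show that $\bar R_{IJKL}$ and $\bar R_{0IJK}$ are $O(t^{-2})$. The equation $\bar R_{IJ}=\psi_I\psi_J$ then gives the same bound for $\bar R_{0I0J}$. The components $\bar\nabla_I\bar\nabla_J\psi$ and $\bar\nabla_I\bar\nabla_0\psi$ are $O(t^{-2})$ by (20), and so is $\bar\nabla_0\bar\nabla_0\psi$ by the wave equation.

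In the $g$-orthonormal frame, each component of the Riemann tensor of $g$ is $e^{2\eta\psi}$ times a linear combination of these quantities and of $\psi_\mu\psi_\nu$. The same is true of $\nabla\nabla f$. Therefore

$$
{\rm Riem}[g]\,,\;\nabla\nabla f=O(t^{2b-2})\,,\qquad \nabla f=O(t^{b-1})\,. \tag{22}
$$

Since $E$ is bounded, these bounds also hold in the rest frame of any freely falling observer. We have proved the following.

**Result 5 (stable avoidance).** Let $-d/(d-1)<\omega<\omega_*$. All vacuum data as above, sufficiently close to a solution (18) obeying (19), have a development in which every causal $g$-geodesic is past complete. The curvature of $g$ and the first two derivatives of $\ln\chi$ tend to zero uniformly in the past.

These solutions satisfy (H) and $Q>0$. Indeed, for (18) at $t=1$ we have $\xi=1-B\sqrt{\Omega/(d-1)}>0$ and $\dot f>0$, and both inequalities persist under small perturbations. Their normal geodesics are complete with $df/ds$ uniformly bounded. So below $\omega_*$ the conclusion of Result 3 fails on an open set. Moreover, (18) has $\chi\,dV=t^{1-2\eta B}dt\,d^dx$. The isotropic solution thus has $V_1=\infty$ for every $\omega\le\omega_*$, and no bound like (1) can hold there.

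We can now assess the brane scenario of [1]. In four dimensions the frame of a $p$-brane has $\Omega=(p+1)^2/(p^2+3)$ [1, 19].

For $p\ge1$ this lies in $[1,4/3]$. Under (H), Result 2 then applies to every fluid with $-1<\gamma\le1$.

For $p=0$ one has $\omega=\omega_*$, and the isotropic solution has $\eta B=1$. Any anisotropy in (18) lowers $B$ and makes $\eta B<1$. The proper time $\int_0^1t^{-\eta B}dt$ is then finite, and for $B\neq0$ the scalar $R=\omega(\nabla f)^2\propto t^{2\eta B-2}$ diverges. So arbitrarily small shear destroys the regular 0-brane solution, in agreement with [3].

The value $p=-1$ gives the degenerate case $\Omega=0$, which lies outside (2).

**5.** We end with three comments.

First, the matter may also couple to the dilaton. Put $L_\chi=(-g)^{-1/2}\delta I_m/\delta\chi$. Then (4) acquires the term $2L_\chi$, and in (6) $T_{\mu\nu}$ is replaced by $T_{\mu\nu}-\chi L_\chi g_{\mu\nu}$. Result 1 therefore holds whenever $T_{\mu\nu}v^\mu v^\nu+\chi L_\chi\ge0$ for all unit timelike $v$.

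This condition is met by a form field whose Lagrangian is weighted by $\chi^k$, with $0\le k\le1$. In terms of its electric and magnetic parts, the left side is a positive multiple of $(1+k)\mathcal E^2+(1-k)\mathcal B^2$. It is also met by a gas with conserved number density $j$ and $\rho=\chi^kj^{1+\gamma}$, for which the left side is at least $(1-k)\rho$. The argument of **3 b** then applies with $\alpha=(1-k)\beta$, provided this lies in (10). For a gas of solitons of mass $\propto1/g_s=\sqrt\chi$ in the four dimensional string frame, it covers $-5/6<\gamma<1/2$.

Second, Results 2 and 3 assert incompleteness or unboundedness. Without homogeneity we have not shown that incompleteness alone must occur. Some matter is covered by neither result, for example pure vacuum energy with $Q>0$. Another example is a single fluid with $1/(1+\gamma)\le\alpha_-$ and $\gamma<1/d$, again with $Q>0$. Woolgar's question is thus answered negatively only for solutions that obey (H) and contain a suitable fluid or a dilaton charge, with singularities understood in this sense. Result 5 concerns the past of vacuum solutions, and their Einstein metric remains singular, as in [7].

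Third, the whole analysis uses the two-derivative action. Our results do not exclude a resolution by $\alpha'$ or loop corrections. They show that, at the string value of $\omega$ in four dimensions and under (H), the singularity cannot be removed by adding a fluid with $-\rho<p\le\rho$, however inhomogeneous the universe and however strong the coupling becomes.
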